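\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Parabolic Obstacle Problems.\\ The Positive Time Derivative without Quasi-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The continuity of the positive time derivative in the thick, the thin and the dynamic thin obstacle problems, a theorem of Athanasopoulos, Caffarelli and Milakis, is obtained by a single short argument based on the maximum principle. An example shows that the H\"older continuity originally asserted for the Signorini problem does not hold.
\end{abstract}

\tableofcontents

\section{Introduction}

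The solution of a parabolic obstacle problem diffuses freely while it lies above a prescribed function $\psi$, and is pushed upward just enough to keep it from crossing $\psi$. If the constraint acts in a whole domain $\Omega\subset\R^n$, one has the thick obstacle problem
\begin{equation}\label{thick}
\min\{u_t-\Delta u,\ u-\psi\}=0\quad\text{in }\Omega\times(0,T].
\end{equation}
If it acts on a flat part $\Gamma\subset\{x_n=0\}$ of $\partial\Omega$, with outward normal $\nu=-e_n$, one has
\begin{equation}\label{thin}
\begin{cases}
u_t-\Delta u=0&\text{in }\Omega\times(0,T],\\
\min\{\alpha u_t+u_\nu,\ u-\psi\}=0&\text{on }\Gamma\times(0,T].
\end{cases}
\end{equation}
This is the Signorini problem for $\alpha=0$ and the dynamic thin obstacle problem for $\alpha>0$. In each case $u$ vanishes on the remaining lateral boundary, where $\psi<0$, and starts from a datum $\phi$ satisfying the constraint. Both $\psi$ and $\phi$ are smooth.

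The time derivative can jump when the solution lands on the obstacle, as $\psi=t$, $u=t^+$ shows locally. The main theorem of Athanasopoulos, Caffarelli and Milakis \cite[Theorems 3.6, 3.9, 3.15]{ACM} says that the solution leaves the obstacle without a jump: \emph{in all three problems $(u-\psi)_t^+$ is continuous}. They penalize the problem and bound $u_{tt}$ from below, a property they call quasi-convexity. Each problem is then treated by two De Giorgi iterations and a parabolic isoperimetric lemma. Their recent work on nonlocal operators \cite{ACM2} follows the same scheme.

Our aim is to prove this theorem, with a uniform modulus of continuity, by one argument for the three problems (Theorem \ref{main}). We use no penalization, quasi-convexity or energy inequality, and no regularity theory for $\nabla u$. In particular, the conditions on the initial data that give quasi-convexity in \cite{ACM} are not needed, nor is the simplifying assumption on $\psi$ made there in the dynamic case.

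The idea is to count scales. Let $w=u-\psi$ vanish at the origin. Since $w$ was nonnegative in the past, at a point $x$ where $w(x,0)$ is small the derivative $w_t$ cannot have stayed above $\varepsilon$ for long. By a weak Harnack inequality (\S\ref{harnack}), each dyadic scale therefore lowers the supremum of $u_t$ in proportion to the density of such points. Thus the sum of these densities stays bounded for as long as $\sup w_t$ is not small. On the other hand, a bound on $w^-$ makes every density at least $1/2$. This bound is trivial in the thick problem and comes from a barrier in the dynamic one. In the Signorini problem it follows from the summability of the densities itself, so there we count twice (\S\ref{cont}).

One assertion of \cite{ACM} is not recovered, because it is false. Theorem 3.9 there, in the arXiv version to which our references are made, claims \emph{H\"older} continuity in the Signorini problem. In \S\ref{example} we give a counterexample, with smooth compatible data, in every dimension $n\ge2$. The further questions treated in \cite[\S4]{ACM} are not considered here. For the optimal regularity in space and the smoothness of the regular free boundary, see the independent works \cite{DGPT,PZ}.

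Several ingredients have a history. Playing the growth of $w$ against the subcaloricity of $w_t^+$, scale by scale, goes back to the work of Caffarelli and Friedman on the Stefan problem \cite{CF}. Audrito and Kukuljan \cite[\S6]{AK} iterate the weak Harnack inequality for this purpose in thick problems. Petrosyan and Zeller \cite{PZ} used the subcaloricity of the positive and negative parts of time difference quotients in the Signorini problem, and obtained continuity of $u_t$ at regular free boundary points. The barrier in Lemma \ref{WH} is an integral along oblique rays, as is the fundamental solution of Ishige, Katayama and Kawakami \cite{IKK}. Lemma \ref{neg} is in the spirit of Benedicks' criterion for linear growth of harmonic functions in slit domains \cite{B}. Finally, the example imitates the melting of a ball of ice \cite{HV}. Closely related barrier arguments at singular points appear in \cite{FRS} and, for the thin problem, in \cite{CCT}.

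\section{A weak Harnack inequality}\label{harnack}

We first write the three problems in a common local form. Let $\Sigma$ be the set where the constraint acts, and let $r^p$ be the time scale attached to the length $r$:

\medskip
\noindent\textit{\textbf{Thick obstacle problem:}} $\Sigma=\R^n$, $\alpha=0$, $p=2$.

\noindent\textit{\textbf{Signorini problem:}} $\Sigma=\{x_n=0\}$, $\alpha=0$, $p=2$.

\noindent\textit{\textbf{Dynamic thin obstacle problem:}} $\Sigma=\{x_n=0\}$, $\alpha>0$, $p=1$.

\medskip
\noindent Put $x=(x',x_n)$, $Q_r=B_r\times(-r^p,r^p)$ and $\Sigma_r=\Sigma\cap B_r$. Measures and averages on $\Sigma$ refer to its own Lebesgue measure. In the thin cases we reflect $u$ evenly in $x_n$ and take $\psi$ independent of $x_n$. For continuous $U$ we set, in the sense of distributions,
$$HU=U_t-\Delta U,\qquad \cL U=HU+2\alpha\,\partial_tU(x',0,t)\,\delta(x_n).$$
If, in a thin case, $U$ is even, caloric off $\Sigma$ and smooth on $\{x_n\ge0\}$, then $\cL U=2(\alpha U_t+U_\nu)\delta(x_n)$. So in each problem a solution is a continuous function $u$ with
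\begin{equation}\label{sol}
u\ge\psi\ \text{ on }\Sigma,\qquad \cL u\ge0,\qquad \cL u=0\ \text{ outside }\Lambda:=\{(x,t):x\in\Sigma,\ u=\psi\}.
\end{equation}

As in \cite{ACM}, we take for granted the classical existence of continuous solutions of \eqref{thick} and \eqref{thin}, and their comparison principle. These solutions are Lipschitz in time. Indeed, comparison with $\phi\pm Ct$ gives $|u(\cdot,h)-\phi|\le Ch$. Hence $u(x,t+h)$ solves the same problem with data and obstacle changed by at most $Ch$, and so it differs from $u(x,t)$ by at most $Ch$. (In the Signorini case this uses the compatibility condition $\phi_\nu=0$. Without it, $u_t$ is still locally bounded in $(\Omega\cup\Gamma)\times(0,T]$, by \cite[Theorem 1.1]{PZ}.)

We may continue $\psi$ and $u$ a little past $T$. After a translation, a parabolic dilation (which changes only the value of $\alpha$) and division by a constant, we are reduced to solutions of \eqref{sol} in $Q_2$ with
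\begin{equation}\label{norm}
|u|\le1,\qquad |u_t|\le1,\qquad \|\psi\|_{C^2}\le1.
\end{equation}
Constants depend only on $n$ and $\alpha$, unless other dependences are indicated.

The following lemma is our main tool. It says that the mass which a nonnegative supersolution had on $\Sigma$ in the past bounds it from below in the present.

\begin{lemma}\label{WH}
For each $N\ge3$ there are a power of two $\lambda=\lambda(N)\ge N$ and a constant $C(N)$ with the following property. Let $\lambda r\le1$ and $m>0$. Let $U\ge0$ be continuous in $Q_{\lambda r}$ and, in the thin cases, even and caloric off $\Sigma$. If $\cL U\ge0$ in $\{U<2m\}$, then
$$\frac1{r^p}\int_{-Nr^p}^{-2r^p}\fint_{\Sigma_r}\min(U,m)\,dx\,dt\le C(N)\inf_{Q_r}U.$$
\end{lemma}

\begin{proof}
Take $\lambda\ge4(N+1)$, and also $\lambda\ge4(N+1)(1+1/\alpha)$ if $\alpha>0$. Put $R=\lambda r/2$. By mollifying in the variables of $\Sigma\times\R$, we may assume that $U$ is smooth in $\overline{Q_R}$ and that $\cL U\ge0$ near $\{U\le m\}$. In the thin cases smoothness is meant on each side of $\Sigma$, and it follows from $U_{x_nx_n}=U_t-\Delta_{x'}U$.

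In the thick case $\min(U,m)$ is supercaloric. The Dirichlet heat kernel of $B_R$ is at least $c(N)r^{-n}$ for points of $B_r$ and times in $[r^2,(N+1)r^2]$. Hence $\inf_{Q_r}U\ge c(N)\fint_{B_r}\min(U,m)(\cdot,\tau)$ for each $\tau\in(-Nr^2,-2r^2)$, and we integrate in $\tau$.

In the thin cases, take a smooth $g_0$ compactly supported in $\Sigma_r\times(-Nr^p,-2r^p)$, with $0\le g_0\le\min(U,m)$. Let $g$ be the caloric function in $B_R^+\times\R$ which equals $g_0$ on the flat side and vanishes on the curved side and for $t\le-Nr^p$. Extended by zero, $g$ is subcaloric in $\{x_n>0\}$. So is
$$b(z)=\frac1r\int_0^\infty e^{-s/r}g(z+s\gamma)\,ds,\qquad z=(x,t),\quad\gamma=(e_n,-\alpha).$$
Moreover $b\le m$, $b$ vanishes for $|x|=R$ and for $t=-Nr^p$, and $\partial_\gamma b=(b-g)/r$.

We claim that $b\le U$ in $\overline{B_R^+}\times[-Nr^p,r^p]$. Otherwise $b-U$ attains a positive maximum at a point of the flat side with $|x|<R$ and $t>-Nr^p$. At that point $g\le U<b\le m$, so $\partial_\gamma b>0$ and $\partial_\gamma U=-(\alpha U_t+U_\nu)\le0$. This is impossible, because $\gamma$ points into the cylinder.

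It remains to bound $b$ from below. Let $P(x,y,\tau)$ be the caloric Poisson kernel of $B_R^+$, extended by zero. For $x\in B_R^+$, $y\in\Sigma_R$ and $\tau>0$ it is continuous and, by Hopf's lemma, positive. For $(x,t)\in Q_r$ with $x_n\ge0$,
$$b(x,t)=\iint\bigg[\frac1r\int_0^\infty e^{-s/r}P(x+se_n,y,t-\tau-\alpha s)\,ds\bigg]g_0(y,\tau)\,dy\,d\tau,$$
and $r^p\le t-\tau\le(N+1)r^p$ on the support of $g_0$. Restrict $s$ to $I=[r,2r]$ if $\alpha=0$, and to
$$I=\{s:r^2\le t-\tau-\alpha s\le2r^2\}\subset\Big[\frac r{2\alpha},\frac{(N+1)r}\alpha\Big]\quad\text{if }\alpha>0.$$
In both cases $|I|\ge cr^{3-p}$. For $s\in I$ we have $|x+se_n|\le R/2$, while $s$ is comparable to $r$ and $t-\tau-\alpha s$ to $r^2$. By scaling, $P\ge c(N)r^{-n-1}$ there. The bracket is thus at least $c(N)r^{1-n-p}$, and we let $g_0$ increase to $\min(U,m)$.
\end{proof}

We also record that nothing happens away from the coincidence set.

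\begin{lemma}\label{smooth}
Let $u$ satisfy \eqref{sol} and \eqref{norm} in $Q_2$. At the points of $Q_1$ whose distance from $\Lambda$ is at least $\rho$, $u$ is smooth (on each side of $\Sigma$ in the thin cases) and $|\nabla_{x,t}u_t|\le C(\rho)$.
\end{lemma}

\begin{proof}
If $\alpha=0$, or away from $\Sigma$, this is the interior estimate for the heat equation. If $\alpha>0$, work near a point of $\Sigma\times\R$ outside $\Lambda$, and mollify in $(x',t)$ as above. Then $\partial_\gamma u$ is caloric for $x_n>0$ and vanishes on $\Sigma$, so its odd reflection $u_{x_n}-\alpha(u\operatorname{sgn}x_n)_t$ is caloric. As this is a sum of derivatives of bounded functions, all its derivatives are locally bounded in terms of $\sup|u|$. Now write $u(z)=u(z+s_0\gamma)-\int_0^{s_0}\partial_\gamma u(z+s\gamma)\,ds$, with $s_0$ a small multiple of $\rho$, and apply the interior estimate to the first term. The bounds do not depend on the mollification.
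\end{proof}

\section{Continuity of the positive time derivative}\label{cont}

Let $u$ satisfy \eqref{sol} and \eqref{norm} in $Q_1$, let $w=u-\psi$, and suppose that $(0,0)\in\Lambda$. For every $x$, the derivative $u_t(x,t)$ exists for almost every $t$, and $|w_t|\le2$. Suprema of $u_t$ are taken over the points where it exists. At the scale $r_k=2^{-k}$ we consider three quantities:
$$M_k=\sup_{Q_{r_k}}u_t,\qquad
\theta_k(A)=\frac{|\{x\in\Sigma_{r_k}:w(x,0)\le Ar_k^p\}|}{|\Sigma_{r_k}|},\qquad
a_k=1+r_k^{-p}\sup_{Q_{r_k}}w^-.$$

\subsection{Counting the scales}

The first lemma says that the densities $\theta_k$ have a bounded sum for as long as $M_k$ stays away from $\psi_t(0,0)$.

\begin{lemma}\label{count}
Let $0<\varepsilon<1$ and $A>0$. If $M_K\ge\psi_t(0,0)+3\varepsilon$, then
$$\sum_{k=0}^K\theta_k(A)\le C(\varepsilon,A).$$
\end{lemma}

\begin{proof}
Take $N=(A+9)/\varepsilon$ and $\lambda=\lambda(N)$, and write $2\lambda=2^j$. We need only consider those $k$ with $j\le k\le K$ and $r_{k-j}\le\varepsilon/2$, since the number of the others is bounded in terms of $\varepsilon$ and $A$. Put $r=r_k$ and $M=M_{k-j}$. As $M\ge M_K$,
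\begin{equation}\label{gap}
\psi_t\le M-2\varepsilon\quad\text{in }Q_{2\lambda r}.
\end{equation}
For small $h>0$ the function
$$U_h(x,t)=M-\frac{u(x,t)-u(x,t-h)}h$$
is nonnegative in $Q_{\lambda r}$. Where $U_h<2\varepsilon$, \eqref{gap} gives $w(x,t)>w(x,t-h)$, so that $(x,t)\notin\Lambda$. On this open set, therefore, $\cL U_h=h^{-1}(\cL u)(\cdot,\cdot-h)\ge0$. We apply Lemma \ref{WH} with $m=\varepsilon$ and let $h\to0$. Since $U_h\to M-u_t$ wherever $u_t$ exists,
\begin{equation}\label{drop}
\frac1{r^p}\int_{-Nr^p}^{-2r^p}\fint_{\Sigma_r}\min(M-u_t,\varepsilon)\,dx\,dt\le C(N)(M_{k-j}-M_k).
\end{equation}

Now let $x\in\Sigma_r$ satisfy $w(x,0)\le Ar^p$, and let $E$ be the set of $t\in(-Nr^p,0)$ at which $M-u_t(x,t)\ge\varepsilon$. We have $w_t\ge-2$ on $E$ and, by \eqref{gap}, $w_t\ge\varepsilon$ at almost all the other times. Hence
$$Ar^p\ge w(x,0)-w(x,-Nr^p)\ge\varepsilon Nr^p-3|E|,$$
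that is, $|E|\ge3r^p$. The part of $E$ before the time $-2r^p$ has measure at least $r^p$, so \eqref{drop} gives
$$\varepsilon\,\theta_k(A)\le C(N)(M_{k-j}-M_k).$$
The sum of the right-hand sides telescopes, and it is at most $2jC(N)$.
\end{proof}

The second lemma goes in the opposite direction: a bound on $w^-$ makes the densities large.

\begin{lemma}\label{half}
There are constants $j_0$ and $C_0$ such that $\theta_k(C_0a_{k-j_0})\ge1/2$ for all $k\ge j_0$.
\end{lemma}

\begin{proof}
Let $2^{j_0}=\lambda(3)$, $r=r_k$, $R=r_{k-j_0}$ and $a=a_{k-j_0}$. The function $\ell(x)=\psi(0,0)+\nabla\psi(0,0)\cdot x$ satisfies $\cL\ell=0$, and $|\psi-\ell|\le2R^p$ in $Q_R$. So $U=u-\ell+2aR^p$ satisfies
$$\cL U\ge0\quad\text{and}\quad U\ge w^+\quad\text{in }Q_R,\qquad U(0,0)=2aR^p.$$
By Lemma \ref{WH}, with $N=3$ and $m=\sup U$, the average of $w$ over $\Sigma_r\times(-3r^p,-2r^p)$ is at most $Car^p$. Since $|w_t|\le2$ and $a\ge1$, we also have $\fint_{\Sigma_r}w(\cdot,0)\le Car^p$. As $w\ge0$ on $\Sigma$, Chebyshev's inequality finishes the proof.
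\end{proof}

\subsection{The negative part in the thin problems}

In the thick problem $w^-=0$, and the two lemmas already bound $K$. In the thin problems $w$ may be negative off $\Sigma$, and we must estimate by how much.

\begin{lemma}\label{neg}
In the thick and the dynamic problems $a_k\le C$. In the Signorini problem
$$a_k\le C\exp\Big(C\sum_{i<k}\theta_i(2)\Big).$$
\end{lemma}

\begin{proof}
Consider the thin cases. Note that $a_0\le3$, $a_1\le9$, and $|Hw|=|H\psi|\le n$ outside $\Lambda$.

\textit{Step I: a barrier.} Let $k\ge1$, $r=r_k$, $(y',0,s)\in Q_r$ and $m=\sup_{Q_{2r}}w^-+nr^2$. The function
$$w+\frac m{r^2}\big(|x'-y'|^2+s-t+nx_n(2r-x_n)\big)$$
is supercaloric in $B_r^+(y',0)\times(s-r^2,s]$ and nonnegative on the parabolic boundary. It is therefore nonnegative at $x'=y'$, $t=s$, which gives
\begin{equation}\label{lin}
w^-\le Ca_{k-1}r_k^{p-1}|x_n|\quad\text{in }Q_{r_k}.
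\end{equation}
The case $k=1$ settles the dynamic problem. From now on $\alpha=0$, $p=2$, and we write $\theta_k=\theta_k(2)$.

\textit{Step II: the reaction of the obstacle.} The measure $\mu=Hu\ge0$ is carried by $\Lambda$. Since $w$ is continuous and $Hw\le n$ classically in $\{w>0\}$, we have $H(w^+)\le n$. Hence $\mu\le2n-H(w^-)$. Test this inequality with $\eta(x',t)\chi(x_n/\delta)$, where $\eta,\chi\ge0$ are smooth with compact support and $\chi(0)=1$:
$$\int\eta\,d\mu\le O(\delta)+\frac1{\delta^2}\int w^-\,\eta\,|\chi''(x_n/\delta)|\,dx\,dt.$$
Using \eqref{lin} and letting $\delta\to0$, we find
\begin{equation}\label{dens}
d\mu\le Ca_{k-1}r_k\,dx'dt\quad\text{in }Q_{r_k}.
\end{equation}
If $(x,t)\in\Lambda\cap Q_{r_k}$, then $w(x,0)\le2r_k^2$. Therefore
\begin{equation}\label{mass}
\mu(Q_{r_k})\le C\theta_ka_{k-1}r_k^{n+2}.
\end{equation}

\textit{Step III: summation over the scales.} Let $G$ be the heat kernel of $\R^n$, and write $u=u_0+G*(\mu|_{Q_{1/2}})$. The potential is continuous and bounded by $C$, because of \eqref{dens} with $k=1$ and
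\begin{equation}\label{G}
\int_{\R^{n-1}}G(x',x_n,\tau)\,dx'\le(4\pi\tau)^{-1/2}.
\end{equation}
So $u_0$ is bounded, even and caloric in $Q_{1/2}$, whence $|u_0(x,t)-u_0(x',0,t)|\le Cx_n^2$ in $Q_{1/4}$. Let $k\ge2$, $r=r_k$ and $(x,t)\in Q_r$. Since $w\ge0$ on $\Sigma$ and $G(x',x_n,\tau)=e^{-x_n^2/4\tau}G(x',0,\tau)$,
\begin{align*}
-w(x,t)&\le u(x',0,t)-u(x,t)\\
&\le Cr^2+\int_{Q_{1/2}\cap\{s<t\}}\min\Big(1,\frac{r^2}{t-s}\Big)G(x'-y',0,t-s)\,d\mu(y,s).
\end{align*}
On $Q_{r_i}\setminus Q_{r_{i+1}}$, for $1\le i\le k-2$, the integrand is at most $Cr^2r_i^{-n-2}$. By \eqref{mass} this set contributes at most $C\theta_ia_{i-1}r^2$. We split the remaining cylinder $Q_{r_{k-1}}$ in two. Where $t-s\ge\delta^2r^2$, the integrand is at most $(\delta r)^{-n}$, and the contribution is at most $C\delta^{-n}\theta_{k-1}a_{k-2}r^2$. Where $t-s<\delta^2r^2$, \eqref{dens} and \eqref{G} bound the contribution by $C\delta a_{k-2}r^2$. Fixing $\delta$ small, we obtain
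$$a_k\le\tfrac12a_{k-2}+\tfrac12S_k,\qquad S_k:=C_1\Big(1+\sum_{i=1}^{k-1}\theta_ia_{i-1}\Big),$$
for a constant $C_1\ge9$. As $S_k$ is nondecreasing, induction gives $a_k\le S_k$ for all $k$. Then $S_{k+1}\le(1+C_1\theta_k)S_k$, and the lemma follows.
\end{proof}

\subsection{The modulus of continuity}

The three lemmas combine into a uniform decay estimate at contact points.

\begin{prop}\label{decay}
For each $\varepsilon\in(0,1)$ there is $\rho\in(0,1/4)$, depending only on $\varepsilon$, $n$ and $\alpha$, such that $w_t\le4\varepsilon$ within distance $\rho$ of the origin.
\end{prop}

\begin{proof}
Suppose that $M_K\ge\psi_t(0,0)+3\varepsilon$. Lemma \ref{count} with $A=2$ and Lemma \ref{neg} give $a_k\le C(\varepsilon)$ for $k\le K$. By Lemma \ref{half} there is then $A=A(\varepsilon)$ such that $\theta_k(A)\ge1/2$ for $j_0\le k\le K$. Lemma \ref{count}, now with this $A$, gives $K\le K(\varepsilon)$. So $M_k<\psi_t(0,0)+3\varepsilon$ for all $k>K(\varepsilon)$, and the claim follows from the Lipschitz bound on $\psi_t$.
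\end{proof}

At a contact point the forward difference quotients of $w$ in time therefore tend to zero, and the backward ones are nonpositive. Thus $w_t^+$, understood as the limit of the positive parts of the quotients, exists there and equals zero.

\begin{thm}\label{main}
Let $u$ satisfy \eqref{sol} and \eqref{norm} in $Q_2$, in any of the three problems. Then $(u-\psi)_t^+$ is continuous in $Q_{1/2}$, with a modulus of continuity depending only on $n$ and $\alpha$, and it vanishes on $\Lambda$.

Consequently $(u-\psi)_t^+$ is continuous in $\Omega\times(0,T]$ if $u$ solves \eqref{thick}, and in $(\Omega\cup\Gamma)\times(0,T]$ if $u$ solves \eqref{thin} with any $\alpha\ge0$.
\end{thm}

\begin{proof}
Given $\varepsilon$, take $\rho$ from Proposition \ref{decay}, which applies at every point of $\Lambda\cap Q_1$. Let $z,z'\in Q_{1/2}$ with $|z-z'|<\rho/4$. If $\operatorname{dist}(z,\Lambda)<\rho/2$, both $w_t^+(z)$ and $w_t^+(z')$ lie in $[0,4\varepsilon]$. Otherwise the segment from $z$ to $z'$ stays at distance at least $\rho/4$ from $\Lambda$, and Lemma \ref{smooth} gives $|w_t^+(z)-w_t^+(z')|\le C(\rho)|z-z'|$. This proves the first statement. The second follows by the reduction made in \S\ref{harnack}.
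\end{proof}

There is no contact near the part of the boundary where $u=0$ is prescribed, nor near $t=0$ if $\phi>\psi(\cdot,0)$. Regularity up to those parts of the boundary is thus a question about the linear equation only.

\section{Failure of H\"older continuity in the Signorini problem}\label{example}

We now show that the modulus in Theorem \ref{main} cannot be a power. We raise a concave obstacle and then lower it slowly, until the coincidence set disappears at a point.

\begin{thm}
Let $n\ge2$, $\Omega=B_1^+$ and $\alpha=0$. There are smooth data for \eqref{thin}, compatible to all orders, with $\phi>\psi(\cdot,0)$ on $\Gamma$, $\max\psi(\cdot,0)>0$ and $\psi<0$ on $\partial\Gamma$, and a time $t_*\in(0,T)$, such that $(u-\psi)_t^+$ is not H\"older continuous in any neighborhood of $(0,t_*)$ in $\Gamma\times(0,T)$.
\end{thm}

\begin{proof}
Let $\kappa\in(0,1/4)$ be small and $T=2/\kappa$. Let $\phi$ be a positive first Dirichlet eigenfunction of $B_1$, so small that $\phi\le1$ and $\Delta\phi\ge-\kappa$. It is radially decreasing, and $\phi\ge\phi(0)-\kappa|x|^2/2n$. Put
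$$\psi(x',t)=q(t)-\kappa t-2|x'|^2,$$
where $q$ is smooth and nondecreasing, $q(0)=\phi(0)/2$, and $q=1$ for $t\ge1$. These data have the stated properties. The solution, reflected to $B_1$, is radial in $x'$ and satisfies $0\le u\le1$. Hence $\Lambda\subset\{2|x|^2\le1,\ t\le1/\kappa\}$.

\textit{Step I: the last contact.} If there were no contact for $t>1$, then $u$ would be caloric in $B_1$ for those times, and $u\le Ce^{-ct}$ with constants depending only on $n$. For small $\kappa$ this contradicts $u(0,t)\ge\psi(0,t)=1/2$ at $t=1/(2\kappa)$. So there is a last contact time $t_*\in(1,1/\kappa]$.

By comparison $u\ge\phi-\kappa t$. Since $\psi_t\ge-\kappa$, the function $u(x,t+h)+\kappa h$ is a supersolution lying above the obstacle and the data, and hence above $u$. So for $t>1$ the function $v=w_t=u_t+\kappa$ is nonnegative. It is caloric outside $\Lambda$ and equals $\kappa$ on $\partial B_1$. By the strong maximum principle, $v>0$ outside $\Lambda$ for $t>1$.

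\textit{Step II: $w(x',0,t_*)\ge|x'|^2$.} For $0<h<1/2$ the function $u(x',2h-x_n,t)-u(x,t)$ is supercaloric in $(B_1\cap\{x_n>h\})\times(0,T]$ and nonnegative on the parabolic boundary. So $u(x',0,t)\ge u(x',2h,t)$. For $t>t_*$, when $u$ is smooth and caloric in $B_1$, this gives $u_{x_nx_n}\le0$ on $\Gamma$, and therefore
$$\Delta_{x'}w=u_t-u_{x_nx_n}+4(n-1)\ge2(n-1)\quad\text{on }\Gamma.$$
Thus $w(x',0,t)-|x'|^2$ is radial and subharmonic in $x'$, and so it is at least $w(0,t)\ge0$. Let $t\downarrow t_*$. In particular the only contact point at time $t_*$ is the origin, and $w_t^+(0,t_*)=0$ by Theorem \ref{main}.

\textit{Step III: H\"older continuity would make $\Lambda$ a cusp.} Write $s=t_*-t>0$, and suppose that for some $\beta>0$
\begin{equation}\label{holder}
w_t^+(x',0,t)\le C(|x'|^2+s)^{2\beta}\quad\text{for small }|x'|\text{ and }s.
\end{equation}
Since $\Lambda$ is compact, its points satisfy $x'\to0$ as $s\to0$. At such points Step II gives
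$$|x'|^2\le w(x',0,t_*)-w(x',0,t)\le Cs(|x'|^2+s)^{2\beta}.$$
Hence $|x|^2/s\to0$ as $s\to0$ in $\Lambda$.

\textit{Step IV: outside a cusp $v$ decays slowly.} Let $\rho=|x|/\sqrt s$ and
$$b=s^\beta F(\rho),\qquad F(\rho)=L+\log\rho+\rho-\rho^2.$$
A computation gives
$$s^{1-\beta}(\Delta b-b_t)=\beta F+\Big[\frac{n-2}{\rho^2}+\frac{n-1}\rho-2n-\frac12-\frac\rho2+\rho^2\Big].$$
The bracket is positive outside a compact subinterval of $(0,\infty)$. Choose $L>0$ so large that the right-hand side is positive on that subinterval. Then $b$ is subcaloric wherever it is positive, that is, for $\rho$ in an interval $(\rho_1,\rho_2)$ with $0<\rho_1<1<\rho_2<\infty$.

By Step III, for small $s_0$ the region $\{\rho_1\le\rho\le\rho_2,\ 0<s\le s_0\}$ lies in $B_1\times(1,t_*)$ and does not meet $\Lambda$. On its lateral boundary $b=0$, and on its compact bottom $\{s=s_0\}$ we have $v>0$. The maximum principle gives $v\ge cb$ in the region, for some $c>0$. In particular $v(x',0,t)\ge cLs^\beta$ when $|x'|=\sqrt s$, which contradicts \eqref{holder} as $s\to0$.
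\end{proof}

\begin{thebibliography}{11}

\bibitem{ACM}
I.~Athanasopoulos, L.~Caffarelli, and E.~Milakis.
Parabolic obstacle problems. Quasi-convexity and regularity.
arXiv:1601.01516, 2016; {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 19:781--825, 2019.

\bibitem{ACM2}
I.~Athanasopoulos, L.~Caffarelli, and E.~Milakis.
Optimality in nonlocal time-dependent obstacle problems.
arXiv:2601.10417, 2026.

\bibitem{AK}
A.~Audrito and T.~Kukuljan.
Regularity theory for fully nonlinear parabolic obstacle problems.
arXiv:2208.14791, 2022.

\bibitem{B}
M.~Benedicks.
Positive harmonic functions vanishing on the boundary of certain domains in $\R^n$.
{\em Ark. Mat.}, 18:53--72, 1980.

\bibitem{CF}
L.~Caffarelli and A.~Friedman.
Continuity of the temperature in the Stefan problem.
{\em Indiana Univ. Math. J.}, 28(1):53--70, 1979.

\bibitem{CCT}
M.~Carducci, R.~Colombo, and C.~Torres-Latorre.
The singular set in the thin Stefan problem.
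arXiv:2610.10751, 2026.

\bibitem{DGPT}
D.~Danielli, N.~Garofalo, A.~Petrosyan, and T.~To.
Optimal regularity and the free boundary in the parabolic Signorini problem.
{\em Mem. Amer. Math. Soc.}, 249(1181), 2017.

\bibitem{FRS}
A.~Figalli, X.~Ros-Oton, and J.~Serra.
The singular set in the Stefan problem.
{\em J. Amer. Math. Soc.}, 37:305--389, 2024.

\bibitem{HV}
M.~A. Herrero and J.~J.~L. Vel\'azquez.
On the melting of ice balls.
{\em SIAM J. Math. Anal.}, 28(1):1--32, 1997.

\bibitem{IKK}
K.~Ishige, S.~Katayama, and T.~Kawakami.
Fundamental solution to the heat equation with a dynamical boundary condition.
arXiv:2410.08430, 2024.

\bibitem{PZ}
A.~Petrosyan and A.~Zeller.
Boundedness and continuity of the time derivative in the parabolic Signorini problem.
arXiv:1512.09173; {\em Math. Res. Lett.}, 26:281--292, 2019.

\end{thebibliography}
\end{document}
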